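\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\xm}{\xi_{\max}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setkomafont{title}{\normalfont\Large}
\title{Chemotaxis systems with logarithmic sensitivity and slow consumption: finite-time blow-up and thresholds for self-similar singularities}
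\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study
\[
  \begin{cases}
    n_t=\Delta n-\chi\nabla\cdot(\frac nc\nabla c),\\
    c_t=\Delta c-nc^m
  \end{cases}
\]
with $\chi>0$ and $m>1$ under homogeneous Neumann conditions in smooth bounded domains of $\R^N$. Global generalized solutions are known to exist in every dimension. We prove that classical solutions can blow up in finite time. This happens if $N\ge7$ and $\chi\ge Km/\sqrt N$ with a universal constant $K$, and hence for every pair $(\chi,m)$ in sufficiently high dimensions. It also happens for $N\ge5$ if $m$ is close to $1$ (and $\chi<\frac87$ when $N=5$). The blow-up data are smooth, positive and dense in a natural topology.\\[2pt]
The singularities are modeled on radial self-similar solutions. Within this class the dimension five and, for $m\ge2$, the order $m/\sqrt N$ are optimal: no such solution exists if $N\le4$ or $\chi\le\frac{m-1}{4\sqrt N}$.\\[2pt]
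\textbf{AMS Classification (2020):} 35B44 (primary); 35C06, 35K55, 34B40, 92C17 (secondary)
\end{abstract}

\section{Introduction}
The subject of this paper is the problem
\begin{align}\label{prob}
  \begin{cases}
    n_t=\Delta n-\chi\nabla\cdot(\frac nc\nabla c)&\text{in }\Omega\times(0,T),\\
    c_t=\Delta c-nf(c)&\text{in }\Omega\times(0,T),\\
    \partial_\nu n=\partial_\nu c=0&\text{on }\partial\Omega\times(0,T),\\
    (n,c)(\cdot,0)=(n_0,c_0)&\text{in }\Omega,
  \end{cases}
\end{align}
where $\Omega\subset\R^N$ is a smooth bounded domain and $\chi>0$. Systems of this form go back to Keller and Segel \cite{KS}. Bacteria of density $n$ diffuse, consume a nutrient of concentration $c$ and follow its relative gradient, in accordance with the Weber--Fechner law. Consumption keeps $c$ bounded from above, but it also drives $c$ towards the singularity of the sensitivity $\chi/c$.

Much of the large-data theory of \eqref{prob} concerns weak notions of solution; see the survey \cite{LW}. For $f(c)=c$, global generalized solutions were constructed in planar domains \cite{W16} and, under radial symmetry, in higher dimensions \cite{W18}. Eventual smoothness of small-mass planar solutions, also with fluid coupling, was shown in \cite{Black,Liu}. Fuest \cite{Fuest} discovered that \emph{slow consumption}, meaning $f(0)=f'(0)=0$, allows one to go considerably further. For such $f\in C^1([0,\infty))$ with $f>0$ on $(0,\infty)$, he obtained global generalized solutions in all dimensions without symmetry, and eventual smoothness in the plane without smallness. The prototype is
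\begin{align}\label{eq:f}
  f(c)=c^m,\qquad m>1.
\end{align}

These results do not tell whether singularities actually form, and there is evidence that consumption prevents them. For constant sensitivity and $f(c)=c$, Shi, Wang and Yang \cite{SWY} recently proved global classical solvability for large data in every dimension. On the other side, blow-up is known when the nutrient does not diffuse \cite{RZ}, and for repulsive taxis with prescribed boundary values of the signal \cite{WW,AKK}. Jin \cite{Jin} classifies forward self-similar solutions of \eqref{prob} with power-type $f$. The introduction of that paper also reports backward self-similar solutions, which collapse in one dimension and, in higher dimensions, have infinite mass and blow up everywhere. We know of no earlier blow-up result for the Neumann problem \eqref{prob}--\eqref{eq:f}.

\paragraph{Main result I: Finite-time blow-up.}
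We show that no power law of slow consumption rules out singularities, however weak the chemotactic response is.

\begin{theorem}\label{th:blowup}
There are $K>0$ and numbers $m_0(N,\chi)>1$ with the following property. Let $\chi>0$, assume \eqref{eq:f}, and suppose that one of the conditions
\begin{align}
  &N\ge7\quad\text{and}\quad\chi\ge\frac{Km}{\sqrt N},\label{cond1}\\
  &N\ge5,\quad\chi<\tfrac87\text{ if }N=5,\quad\text{and}\quad m<m_0(N,\chi)\label{cond2}
\end{align}
holds. Then there is $\alpha>0$ such that the following is true for every smooth bounded domain $\Omega\subset\R^N$. Let $x_0\in\Omega$ and $\varepsilon>0$, and let $n_*,c_*\in C^\infty(\Ombar)$ be positive with vanishing normal derivatives. Then there exist $T\in(0,\varepsilon)$ and positive $n_0,c_0\in C^\infty(\Ombar)$ with
\begin{align}\label{eq:dense}
  c_0\le c_*\quad\text{and}\quad\|n_0-n_*\|_{L^{6/5}(\Omega)}+\|\ln c_0-\ln c_*\|_{W^{1,2}(\Omega)}<\varepsilon
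\end{align}
such that \eqref{prob} has a positive classical solution in $\Ombar\times[0,T)$ satisfying
\begin{align}\label{eq:rates}
  n(x_0,t)\asymp\|n(\cdot,t)\|_{L^\infty(\Omega)}\asymp(T-t)^{-1-(m-1)\alpha}
  \quad\text{and}\quad c(x_0,t)\asymp(T-t)^\alpha\qquad\text{as }t\nearrow T.
\end{align}
\end{theorem}

Classical solutions are unique, so for these data there is no global one. Hence the generalized solutions of \cite[Theorem~1.1]{Fuest} cannot be replaced by classical solutions. For instance, with $f(c)=c^2$ blow-up occurs in dimension seven for all large $\chi$, and for any given $\chi>0$ in all large dimensions. Choosing $n_*$ and $c_*$ constant with $c_*$ small, we can also make
\[
  \int_\Omega n_0\ln\frac{n_0}{\overline n_0}+\int_\Omega c_0^2+\int_\Omega\frac{|\nabla c_0|^2}{c_0^2}
\]
arbitrarily small, where $\overline n_0$ is the mean of $n_0$. In the plane, smallness of this quantity yields global classical solutions \cite[Theorem~1.3]{Fuest}. The density statement \eqref{eq:dense} is modeled on the one for the Keller--Segel production system in \cite{W13}.

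\paragraph{Main result II: Self-similar profiles.}
The singularities come from solutions of the differential equations in \eqref{prob} of the form
\begin{align}\label{ansatz}
  n=(T-t)^{-\mu}\fn(\xi),\qquad c=(T-t)^\alpha\fc(\xi),\qquad\xi=\frac{|x|^2}{4(T-t)},\qquad\mu=1+(m-1)\alpha.
\end{align}
Scaling does not determine $\alpha$; it has to be found together with $\fn$ and $\fc$.

\begin{theorem}\label{th:profile}
Assume \eqref{eq:f} and either \eqref{cond1} or \eqref{cond2}. Then there are $\alpha>0$ with $\mu\le2$ and positive $\fn,\fc\in C^\infty([0,\infty))$ such that \eqref{ansatz} solves the first two equations of \eqref{prob} in $\R^N\times(-\infty,T)$, and $\xi^\mu\fn(\xi)$ and $\xi^{-\alpha}\fc(\xi)$ have positive finite limits as $\xi\to\infty$.
\end{theorem}

One may picture a pocket of nutrient that is invaded by a converging front of bacteria, much like Guderley's converging shock \cite{Gud}. The proof is a two-parameter shooting argument in which trajectories are sorted by their fate. If $\alpha$ is very small, the front lies far out, and slow consumption turns it into a tail of $\fn$ that keeps growing. For a suitable larger $\alpha$, spherical focusing pushes the flux beyond what a front can carry. A profile lies between these two behaviors. The first of them requires $m>1$, and the second is the source of the conditions on $N$.

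Self-similar profiles are well known for the parabolic--elliptic production system \cite{HMV,BCKSV}, where the problem reduces to a scalar equation. To place our profile in a bounded domain we adapt two established ideas: the correction of finitely many unstable modes through the initial data \cite{CRS,GS,CZ}, and the splitting into an inner and an outer problem \cite{CdPM}.

\paragraph{Main result III: Nonexistence of profiles.}
If \eqref{ansatz} is to have finite positive limits at time $T$ away from the origin, then $\fn$ must be bounded and $\fc$ unbounded. Even this much is impossible in low dimensions and for small $\chi/(m-1)$.

\begin{theorem}\label{th:nonex}
Let $f(c)=c^m$ with $m\ge1$, and suppose that
\[
  N\le4\qquad\text{or}\qquad\chi\le\frac{m-1}{4\sqrt N}.
\]
Then there are no $\alpha>0$ and positive $\fn,\fc\in C^\infty([0,\infty))$, with $\fn$ bounded and $\fc$ unbounded, for which \eqref{ansatz} solves the first two equations of \eqref{prob}.
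\end{theorem}

Thus five is the lowest dimension in which such profiles occur. Moreover, for $N\ge7$ and $m\ge2$, both the existence and the nonexistence threshold for $\chi$ are of order $m/\sqrt N$. Theorem~\ref{th:nonex} concerns radial self-similar solutions only. We do not decide whether all solutions are global for $N\in\{3,4\}$ or for small $\chi/(m-1)$, and we do not claim that the blow-up in Theorem~\ref{th:blowup} is stable.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} derives the profile equations. Theorems~\ref{th:profile}, \ref{th:nonex} and~\ref{th:blowup} are proved in Sections~\ref{sec:profiles}, \ref{sec:nonex} and~\ref{sec:pde}, respectively. The central steps are the criterion in Lemma~\ref{lm:criterion} and its verification in Lemmata~\ref{lm:focus} and~\ref{lm:high}.

\paragraph{Notation.}
We write $g\asymp h$ if $g/h$ stays between two positive constants, and $B_\varrho$ for the ball of radius $\varrho$ about the origin. The constant $C$ may change from line to line. Throughout,
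\[
  b=\frac N2,\qquad\lambda=\frac1\chi,\qquad\theta=\frac{m-1}\chi,\qquad a=\chi\alpha,\qquad\text{so that}\quad\mu=1+\theta a\quad\text{and}\quad\lambda+\theta=\frac m\chi.
\]

\section{Preliminaries: The profile equations and a topological lemma}\label{sec:prelim}
For positive $\fn$ and $\fc$ we set
\[
  q=\chi\frac{\fc'}{\fc},\qquad V=\chi\fn\fc^{m-1},\qquad H=1+q-\frac{\fn'}{\fn},\qquad G=HV.
\]
Since $\xi_t=|\nabla\xi|^2=\xi/(T-t)$ and $\Delta\xi=b/(T-t)$, the functions \eqref{ansatz} solve the differential equations in \eqref{prob} if and only if
\begin{align}\label{eq:nc}
  \xi^bH\fn=(b-\mu)\int_0^\xi s^{b-1}\fn(s)\,ds
  \quad\text{and}\quad
  \xi\fc''+(b-\xi)\fc'+\alpha\fc=\fn\fc^m.
\end{align}
Equivalently,
\begin{align}\label{ode}
  \begin{cases}
    \xi q'=V-a-bq+\xi q(1-\lambda q),\\
    V'=(1+(1+\theta)q)V-G,\\
    \xi G'=(b-\mu)V-bG+\theta\xi qG.
  \end{cases}
\end{align}
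Conversely, any smooth solution of \eqref{ode} with $V>0$ determines $\fc=\exp(\frac1\chi\int_0^\xi q)$ and $\fn$. We study \eqref{ode} for all $\lambda,\theta\ge0$. Its solutions satisfy $q(0)=(V(0)-a)/b$ and $H(0)=1-\mu/b$, as well as
\begin{gather}
  \xi H'=b-\mu-bH+\xi H(H-1-q),\qquad V'=V\big(1-H+(1+\theta)q\big),\label{eq:H}\\
  (\xi^{b+1}q')'=\xi^b\big(V'+q(1-\lambda q)\big)+(1-2\lambda q)\,\xi^{b+1}q'.\label{eq:q2}
\end{gather}
If $\mu<b$ and $V(0)>0$, then $G>0$ up to and including the first zero of $V$. We shall often use two invariant regions.

\begin{lemma}\label{lm:inv}
Let $a>0$, and let $(q,V,G)$ solve \eqref{ode} on $[0,\xi_*)$ with $V>0$.
\begin{enumerate}
\item If $q\ge0$, $H\le1$ and $V\ge a$ at some point, then $q>0$, $H<1$ and $V>a$ to the right of it. This applies to the first point $r$ with $q(r)\ge0$, provided $H(r)\le1$.
\item If $\mu<b$ and $q\le-\frac1{1+\theta}$ somewhere, then $q'<0$ to the right of the first such point.
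\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:H}, $H'<0$ wherever $H=1$ and $q\ge0$. At the given point, either $V'>0$, or $q=0$ and $H=1$. In the latter case $q'\ge0$, $V'=0$ and $V''=V((1+\theta)q'-H')>0$. Hence $V>a$ and $H<1$ immediately to the right. The identity
\[
  (\xi^bq)'=\xi^{b-1}(V-a)+(1-\lambda q)\xi^bq
\]
shows that $q>0$ as long as $V>a$. As long as $q>0$, the function $H$ cannot reach $1$, and so $V$ increases. This proves the first claim. For the second, note that $V(r)\ge a$ by the first equation in \eqref{ode}.

(ii) At the first such point we have $\xi^{b+1}q'\le0$. Wherever $q\le-\frac1{1+\theta}$, both $V'$ and $q(1-\lambda q)$ are negative. The claim follows from \eqref{eq:q2}.
\end{proof}

The shooting argument rests on a standard consequence of the Poincar\'e--Miranda theorem \cite{Kulpa}. That theorem says that a continuous map from a rectangle to $\R^2$ has a zero if its $i$-th component has opposite signs on the two sides perpendicular to the $i$-th axis, $i=1,2$.

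\begin{lemma}\label{lm:top}
Let $\cA$ and $\cZ$ be disjoint relatively open subsets of $R=[a_-,a_+]\times[0,1]$ that contain the upper and the lower side, respectively, and let $\cB=R\setminus(\cA\cup\cZ)$. Then $\cB$ is not the union of two disjoint relatively open subsets $\cB_\pm$ with $\cB\cap\{a=a_\pm\}\subset\cB_\pm$.
\end{lemma}
\begin{proof}
Otherwise the sets $F_\pm=\cB_\pm\cup\{a=a_\pm\}$ are compact and disjoint. The function $\operatorname{dist}(\cdot,R\setminus\cA)-\operatorname{dist}(\cdot,R\setminus\cZ)$ vanishes only on $\cB$, where $\operatorname{dist}(\cdot,F_-)-\operatorname{dist}(\cdot,F_+)$ does not vanish. This contradicts the Poincar\'e--Miranda theorem.
\end{proof}

\section{Existence of self-similar profiles}\label{sec:profiles}
In this section $N\ge5$ and $0\le\theta a\le1$, so that $\mu\le2<b$. Subsection~\ref{sec:shoot} sets up the shooting problem, and Subsection~\ref{sec:crit} reduces the existence of a profile to a property of a single value of $a$. We verify this property for small $\theta$ in Subsection~\ref{sec:small} and for large $N$ in Subsection~\ref{sec:high}.

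\subsection{The shooting problem}\label{sec:shoot}
We prescribe $V(0)=\rho a$ with $\rho\in[0,1]$. To include the case $\rho a=0$, we write $V=\rho a\nu$, $G=\rho ag$ and $H=g/\nu$. Here $(\nu,g)$ solves the last two equations of \eqref{ode}, which are linear in $(V,G)$, with $\nu(0)=1$.

The origin is a regular singular point. Multiplying the equations for $q$ and $g$ by $\xi^{b-1}$ and integrating gives a Volterra system. By the contraction principle it has a unique smooth solution on a maximal interval $[0,\xm)$, and this solution depends continuously on $(a,\rho,\lambda,\theta)$. For $a=0$ one finds
\begin{align}\label{eq:a0}
  q\equiv0,\qquad\nu=\sum_{k\ge0}\frac{\xi^k}{b(b+1)\cdots(b+k-1)},\qquad H=\frac{b-1}\xi\Big(1-\frac1\nu\Big)\le\frac{b-1}\xi.
\end{align}
For $a>0$ we sort the pairs $(a,\rho)$ into three sets:
\begin{itemize}
\item $\cA$: there is $\xi<\xm$ with $\nu>0$ on $[0,\xi]$, $q(\xi)>0$, $H(\xi)<1$ and $V(\xi)>a$;
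\item $\cZ$: there is $\xi<\xm$ with $\nu(\xi)<0$ or $q(\xi)<-\frac1{1+\theta}$;
\item $\cB$: all other pairs.
\end{itemize}
The conditions defining $\cA$ and $\cZ$ are open with respect to $(a,\rho,\lambda,\theta)$.

\begin{lemma}\label{lm:sets}
The sets $\cA$ and $\cZ$ are disjoint, $\{\rho=1\}\subset\cA$ and $\{\rho=0\}\subset\cZ$. If $(a,\rho)\in\cB$, then $q(0)<0$, we have $V>0$ and $q>-\frac1{1+\theta}$ on $[0,\xm)$, and $H>1$ at the first zero of $q$, if there is one. If in addition $\xm<\infty$, then $q$ and $V$ are unbounded from above.
\end{lemma}
\begin{proof}
Lemma~\ref{lm:inv} gives $\cA\cap\cZ=\emptyset$ and $\{\rho=1\}\subset\cA$. Since the equations for $(\nu,g)$ are linear, the solution continues as long as $q$ is bounded. If $\rho=0$, then $V\equiv0$ and $q(0)<0$, so $q$ decreases by \eqref{eq:q2}. It cannot have a finite limit at infinity, because $q'$ would then have a negative limit. Hence $\{\rho=0\}\subset\cZ$.

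At a first zero of $\nu$ we would have $\nu'=-g<0$, so $\nu>0$ for pairs in $\cB$. The claims on $q$ and $H$ now follow from Lemma~\ref{lm:inv}. Finally, if $V$ is bounded on a finite interval, then $q$ is bounded from above there by its equation.
\end{proof}

\subsection{A criterion for the existence of profiles}\label{sec:crit}
We next single out the trajectories along which $q$ escapes upwards.

\begin{definition}
A triple $(\xi_1,\eta,a_+)$ is \emph{admissible} if, with $\gamma=1-b/\xi_1$,
\begin{align}\label{eq:adm}
  \xi_1>b,\qquad0<\eta\le1,\qquad2\lambda\eta\le\gamma,\qquad0<2a_+<\gamma\eta\xi_1,\qquad\theta a_+\le1,
\end{align}
and if $\xm>\xi_1$ for all $(a,\rho)\in\cB$ with $a\le a_+$. We then let $\cE_+$ be the set of pairs $(a,\rho)$ for which $q(\xi)>\eta$ at some $\xi\in(\xi_1,\xm)$.
\end{definition}

The condition defining $\cE_+$ is again open with respect to $(a,\rho,\lambda,\theta)$.

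\begin{lemma}\label{lm:bounds}
Let $(\xi_1,\eta,a_+)$ be admissible and $(a,\rho)\in\cB$ with $a\le a_+$. If $(a,\rho)\in\cE_+$, then $q>\eta$ from some point on. Otherwise $\xm=\infty$ and, with an absolute constant $C$,
\begin{align}\label{eq:bounds}
  -1<q\le\frac{2a}{\gamma\xi},\qquad H\le3,\qquad V\le C(1+\lambda)\xi\qquad\text{on }[\xi_1,\infty).
\end{align}
\end{lemma}
\begin{proof}
Wherever $\xi\ge\xi_1$ and $0\le q\le\eta$, we have $q'\ge\frac\gamma2q-\frac a\xi$. Therefore the inequality $q>\eta$ persists. Moreover, if $q>\frac{2a}{\gamma\xi}$ at some $\xi\ge\xi_1$, then $q$ exceeds $\eta$ later.

Let $(a,\rho)\notin\cE_+$. Then $\xm=\infty$ by Lemma~\ref{lm:sets}, and the bounds for $q$ hold. By \eqref{eq:H}, $H'\ge H(H-3)$ on $[\xi_1,\infty)$. Since $H$ does not blow up, $H\le3$. Consequently $V'\ge-3V$, so $V\ge e^{-3}V(\xi_0)$ on $[\xi_0,\xi_0+1]$ for $\xi_0\ge\xi_1$. Integrating the equation for $q'$ over this interval gives the bound for $V$.
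\end{proof}

The following criterion is where slow consumption enters.

\begin{lemma}\label{lm:criterion}
Let $\theta>0$, and suppose that an admissible triple satisfies
\begin{align}\label{eq:exit}
  \cB\cap\{a=a_+\}\subset\cE_+.
\end{align}
Then for some $a\in(0,a_+)$ the system \eqref{ode} has a global solution with $V>0$ such that, as $\xi\to\infty$,
\begin{align}\label{eq:asym}
  \xi V\to V_\infty\in(0,\infty),\qquad V'=O(\xi^{-2}),\qquad\xi q=a+O(\xi^{-1}),\qquad q'=O(\xi^{-2}).
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: Selection of the trajectory.} Put $\vartheta=\frac\theta{1+\theta}$ and $\xi_2=\max\{\xi_1,4b/\vartheta^2\}$. For pairs in $\cB$ we have $1+q>\vartheta$, and hence
\[
  \xi H'\le b-\xi H(\vartheta-H).
\]
Thus the inequality $H<\vartheta/2$ persists once it holds at some $\xi>\xi_2$. Let $\cE_-$ be the set of pairs in $\cB$ for which this happens. It is relatively open in $\cB$. By \eqref{eq:a0} and continuous dependence, $\cB\cap\{a=a_-\}\subset\cE_-$ for some $a_-\in(0,a_+)$.

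The sets $\cE_-$ and $\cE_+$ are disjoint. Indeed, for a pair in both we would have $q>\eta$, $H<\frac12$ and $V'\ge V/2$ from some point on. Then $V$ is unbounded, by Lemma~\ref{lm:sets} if $\xm<\infty$, and so the pair lies in $\cA$. By Lemma~\ref{lm:top} there is therefore a pair in $\cB\setminus(\cE_-\cup\cE_+)$ with $a_-<a<a_+$. Its solution is global and satisfies \eqref{eq:bounds}, and $H\ge\vartheta/2$ for $\xi>\xi_2$.

\emph{Step 2: $V$ and $\xi q$ are bounded.} We have $q(1-\lambda q)\ge(1+\lambda)q$ for $-1\le q\le0$, and $q\le C/\xi$. The equation for $q$ thus gives $(1+\lambda)\xi q\le\xi q'-V+C$ for large $\xi$. Hence $Y=G\exp(-\frac{\theta q}{1+\lambda})$ satisfies
\[
  \frac{\xi Y'}Y=\frac{b-\mu}H-b+\theta\xi q-\frac{\theta\xi q'}{1+\lambda}\le C-\frac\theta{1+\lambda}V.
\]
As $Y\asymp V$, it follows that $V$ is bounded. Now $q'\le\gamma q+C/\xi$ wherever $\xi\ge\xi_1$ and $q\le0$. Since $q>-1$, this forces $q\ge-C/\xi$.

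\emph{Step 3: Asymptotics.} A bounded solution of $z'=kz+h$ with $\inf k>0$ and bounded $h$ is given by
\[
  z(\xi)=-\int_\xi^\infty e^{-\int_\xi^sk}\,h(s)\,ds.
\]
We apply this, for large $\xi$, to $y=1-H$ and to $q$, which satisfy
\[
  y'=\Big(H-\frac b\xi\Big)y+\frac\mu\xi+qH,\qquad q'=\Big(1-\lambda q-\frac b\xi\Big)q+\frac{V-a}\xi.
\]
First, $y=O(\xi^{-1})$, so that $V'=O(V/\xi)$ by \eqref{eq:H}. Both coefficients $k$ are now $1+O(\xi^{-1})$, and the formula yields successively
\[
  \xi q=a-V+O(\xi^{-1})\qquad\text{and}\qquad\xi y=-\mu-\xi q+O(\xi^{-1}).
\]
Since $\mu=1+\theta a$, we obtain
\[
  \frac{\xi V'}V=\xi y+(1+\theta)\xi q=-1-\theta V+O(\xi^{-1}).
\]
This shows first that $V=O(\xi^{-1})$, and then that $\xi V$ has a positive limit. The other claims in \eqref{eq:asym} follow, the last one from the equation for $q$.
\end{proof}

\subsection{Focusing of the flux for small $\theta$}\label{sec:small}
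For $\theta=0$ and large $\xi$, the quantity $J=G/\xi$ varies slowly, while $(q,H)$ follows a planar traveling-wave system in which $J$ is the flux. The equilibria of that system satisfy $J=\cJ(H)$, where
\[
  \cJ(h)=h(1-h)\big(1+\lambda(1-h)\big).
\]
Because of the spherical geometry, $J$ increases as long as $H<h_*:=\frac{N-2}{N+2}$. This is incompatible with bounded behavior if $\cJ'(h_*)<0$. A computation shows that the latter means
\begin{align}\label{eq:dim}
  (6-N)(N+2)<8\lambda(N-4).
\end{align}

\begin{lemma}\label{lm:focus}
Let $N\ge5$ and $\lambda_*\ge0$ satisfy \eqref{eq:dim}. Then for all $\lambda,\theta\ge0$ with $(\lambda,\theta)$ sufficiently close to $(\lambda_*,0)$ there is an admissible triple fulfilling \eqref{eq:exit}.
\end{lemma}
\begin{proof}
Take $\xi_1=2b$ and $\eta=\frac1{4(\lambda_*+1)}$. By \eqref{eq:a0} and continuous dependence, the triple $(\xi_1,\eta,a_+)$ is admissible for all small $a_+$, uniformly in $\lambda\le\lambda_*+1$ and $\theta\le1$. The inclusion \eqref{eq:exit} says that the compact segment $\{a_+\}\times[0,1]$ is covered by $\cA\cup\cZ\cup\cE_+$, and this is an open condition on $(\lambda,\theta)$. It therefore suffices to prove \eqref{eq:exit} for $(\lambda,\theta)=(\lambda_*,0)$ and small $a_+$.

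Suppose, to the contrary, that there are pairs $(a_j,\rho_j)\in\cB\setminus\cE_+$ with $a_j\to0$. Their solutions satisfy \eqref{eq:bounds}. In particular $J$ is uniformly bounded on $[\xi_1,\infty)$, and
\begin{align}\label{eq:J}
  \xi J'=(b-1)\frac V\xi-(b+1)J=(b+1)\Big(\frac{h_*}H-1\Big)J.
\end{align}
The polynomial $\cJ'$ is convex, and it is negative at $h_*$ and at $1$. So we can fix $0<h_1<h_2<h_*$ such that $\cJ$ is strictly decreasing on $[h_1,1]$. Let $L=\max\{\xi_1,b/h_1\}$. By \eqref{eq:a0}, $H(L)<h_1$ for large $j$. If $H$ stayed below $h_2$ beyond $L$, then $J$ would be unbounded by \eqref{eq:J}. Hence there are first points $\xi^1_j<\xi^2_j$ beyond $L$ at which $H=h_1$ and $H=h_2$, respectively. They tend to infinity by \eqref{eq:a0}, and \eqref{eq:J} gives
\begin{align}\label{eq:Jorder}
  J(\xi^1_j)\le J(\xi^2_j).
\end{align}

Fix $i\in\{1,2\}$, shift the independent variable by $\xi^i_j$, and pass to a subsequence. Then $J$ converges locally uniformly to a constant $J_i\ge0$, and $(-q,H)$ converges to a bounded solution $(p,H)$ on $[0,\infty)$ of
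\[
  p'=p(1+\lambda p)-\frac{J_i}H,\qquad H'=H(H-1+p).
\]
It satisfies $p\ge0$, $H>0$, $H(0)=h_i$ and $H'(0)\ge0$, and $J_i/H$ is bounded. If $J_i=0$, boundedness forces $p\equiv0$, and then $H'(0)<0$. Thus $J_i>0$.

We claim that $(p,H)$ is an equilibrium. Suppose not. The nonvanishing pair $(X,Y)=(p',H')$ solves the cooperative system
\[
  X'=(1+2\lambda p)X+\frac{J_i}{H^2}Y,\qquad Y'=HX+(2H-1+p)Y.
\]
If $XY\ge0$ at some point, then $X$ and $Y$ have the same strict sign afterwards, and $|X|$ grows exponentially. This is impossible, so $X<0<Y$ throughout. Hence $(p,H)$ converges to an equilibrium with $H_\infty\in(h_i,1]$, and
\[
  J_i=\cJ(H_\infty)<\cJ(h_i).
\]
On the other hand, $Y(0)>0$ gives $p(0)>1-h_i$. Then $X(0)<0$ gives $J_i>h_ip(0)(1+\lambda p(0))>\cJ(h_i)$, a contradiction.

The claim shows that $J_i=\cJ(h_i)$. Thus $J_1>J_2$, which contradicts \eqref{eq:Jorder}.
\end{proof}

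\subsection{Large dimensions}\label{sec:high}
For large $N$ we place the front slightly beyond $\xi=b$. This allows $\lambda$ and $\theta$ to be as large as a small multiple of $\sqrt N$.

\begin{lemma}\label{lm:high}
There are $b_0,\varepsilon_0>0$ such that an admissible triple fulfilling \eqref{eq:exit} exists whenever $b\ge b_0$ and $\lambda+\theta\le\varepsilon_0\sqrt b$.
\end{lemma}
\begin{proof}
It suffices to consider an arbitrary sequence of parameters with $b\to\infty$ and $(\lambda+\theta)/\sqrt b\to0$, and to find such a triple for all late members of it. All limits refer to this sequence, and constants do not depend on its index. Let
\[
  \kappa=\big(\sqrt b\,(1+\lambda+\theta)\big)^{-1/2}\quad\text{and}\quad E=\kappa^2b,\qquad\text{so that}\quad\kappa(1+\lambda+\theta)\to0\quad\text{and}\quad E\to\infty.
\]
We take
\[
  \xi_1=(1+\kappa)b,\qquad\eta=\kappa^2,\qquad a_+=\kappa^3bA_+\quad\text{with }A_+=e^{-2E}.
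\]
Then $\gamma\ge\kappa/2$ and \eqref{eq:adm} hold eventually. For $(a,\rho)\in\cB$ with $a\le a_+$, introduce
\[
  s=\kappa(\xi-b),\qquad P=-\frac q{\kappa^2},\qquad h=\frac{1-H}\kappa,\qquad u=\frac V{\kappa^3b},\qquad A=\frac a{\kappa^3b}.
\]
With a dot denoting $d/ds$, the equations become
\begin{align}\label{eq:scaled}
  \dot P=\frac b\xi\Big(A-u+\frac sEP\Big)+\kappa\lambda P^2,\quad
  \dot u=u\big(h-\kappa(1+\theta)P\big),\quad
  \dot h=\frac b\xi\,\frac{\mu+sh}E-h^2-HP.
\end{align}
Here $\xi/b=1+\kappa s/E$, and $\xi_1$ corresponds to $s=E$.

\emph{Step 1: Admissibility.} At $\xi=0$ we have $P\le\kappa A_+$. For $s\le-1$, the first equation in \eqref{eq:scaled} gives $\dot P<0$ wherever $P=2EA_+$, so $P<2EA_+$ there. For $-1\le s\le E$ we have $\dot P\le2A_++\frac32P$ wherever $0\le P\le1$. Hence
\begin{align}\label{eq:Psmall}
  P\le CEe^{-E/2}=o(1/E)\qquad\text{for }s\le E.
\end{align}
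If $H=1$ at some $\xi\le\xi_1$, then $\xi H'=-\mu-\xi q\le-1+o(1)<0$ there. Thus $H<1$ on $[0,\xi_1]\cap[0,\xm)$. By Lemma~\ref{lm:sets}, $q<0$ on this set, and so $\xm>\xi_1$.

Now assume that $a=a_+$ and $(a,\rho)\notin\cE_+$ along a subsequence. By \eqref{eq:bounds}, the solution is global, with $P\ge-4A$ and $H\le3$ for $s\ge E$. Hence $-HP\le12A$ for all $s$.

\emph{Step 2: Bounds.} On $[0,40E]$ we have $\dot h\le o(1)+40|h|-h^2$, and so $h\le C$ on $[1,40E]$. If $h\le-1$ at some $s\ge E$, then $\dot h\le o(1)-h^2$ from there on, and $h$ blows up. Thus $|h|\le C$ and $H\to1$ on $[E,40E]$.

Integrating the equation for $h$, we see that $\int_I|P|\le C_1$ for each unit interval $I\subset[E,40E]$. Hence $u$ varies on $I$ by at most a bounded factor. The first half of $I$ contains a point with $P\le2C_1$. If $u$ were large on $I$, then $P$ would decrease from that point to below $-4A$ within $I$. Therefore $u\le C$. This gives $\dot P\ge-C$, and the integral bound yields $P\le C$ on $[E,40E-1]$.

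\emph{Step 3: $u$ and $P$ tend to zero uniformly on $[E,31E]$.} Shift by any sequence of points in this interval. Along a subsequence we obtain a bounded solution on $[0,\infty)$ of
\[
  \dot P=\sigma P-u,\qquad\dot u=hu,\qquad\dot h=h(\sigma-h)-P,
\]
with $\sigma\in[1,31]$ and $P,u\ge0$. Here $h\ge0$, since otherwise $h$ blows up. Suppose that $u(0)>0$. Then $u$ is nondecreasing and bounded, so $h$ is integrable. As the derivatives of every order are bounded, we obtain successively $h,\dot h\to0$, then $P,\dot P\to0$, and finally $u\to0$, which is absurd. Hence $u\equiv0$, and boundedness implies $P\equiv0$.

\emph{Step 4: Contradiction.} On $[E/2,E]$ we have $h>0$ and, by \eqref{eq:Psmall},
\[
  \dot h\ge\frac1{2E}+h\Big(\frac25-h\Big).
\]
So $h$ reaches $\frac14$ within a time $O(\ln E)$. By \eqref{eq:Psmall} and Step~3, $\dot h>0$ wherever $h=\frac14$ in $[E/2,31E]$. Hence $h\ge\frac14$ and $\dot u\ge u/5$ on $[E,31E]$. Since $u(31E)\le1$, we get $u\le e^{-3E}\le A/2$ on $[E,16E]$. As $P(E)>0$, it follows that $\dot P\ge A/4+P/2$ on this interval. Consequently
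\[
  P(16E)\ge\tfrac12e^{-2E}\big(e^{15E/2}-1\big)\to\infty,
\]
contrary to Step~3.
\end{proof}

\subsection{Proof of Theorem~\ref{th:profile}}
\begin{proof}
Condition \eqref{eq:dim} holds for $N=5$ if $\lambda>\frac78$, for $N=6$ if $\lambda>0$, and for $N\ge7$ if $\lambda\ge0$. Lemma~\ref{lm:focus} with $\lambda_*=1/\chi$ thus provides $m_0(N,\chi)>1$ such that the hypotheses of Lemma~\ref{lm:criterion} hold under \eqref{cond2}.

Under \eqref{cond1} we have $\lambda+\theta\le\sqrt N/K$. If $K\ge\sqrt2/\varepsilon_0$, then Lemma~\ref{lm:high} covers all $N\ge2b_0$. After enlarging $K$, Lemma~\ref{lm:focus} with $\lambda_*=0$ covers the finitely many remaining dimensions $N\ge7$.

In either case Lemma~\ref{lm:criterion} applies. With $\alpha=a/\chi$, the stated behavior of $\fc=\exp(\frac1\chi\int_0^\xi q)$ and $\fn=V\fc^{1-m}/\chi$ follows from \eqref{eq:asym}.
\end{proof}

\section{Nonexistence of self-similar profiles}\label{sec:nonex}
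Throughout this section we assume that $m\ge1$, that $\alpha>0$, and that \eqref{eq:nc} has a smooth positive solution with $\fn$ bounded and $\fc$ unbounded. We write $p=-q$ and $y=1-H$, so that
\begin{align}\label{eq:py}
  \xi p'=a-V+(\xi-b)p+\lambda\xi p^2,\qquad\xi y'=\mu+(\xi-b)y-\xi y^2-\xi Hp.
\end{align}
Every such profile has the following features.

\begin{lemma}\label{lm:ridge}
We have $\mu<b$ and $H>0$. Moreover, there is $r>0$ with $0<p<1$ on $[0,r)$, $p(r)=0$ and $H(r)>1$.
\end{lemma}
\begin{proof}
Since $\fc$ is unbounded, there is a first point $r$ with $q(r)\ge0$. Suppose that $H(r)\le1$. By Lemma~\ref{lm:inv}(i), $q>0$ and $y>0$ on $(r,\infty)$. There $\xi y'\ge\mu-by$ wherever $y\le1$, so $y$ stays above a positive constant for large $\xi$. Then $\fn'/\fn=y+q$ shows that $\fn$ is unbounded, a contradiction.

Thus $H(r)>1$, and in particular $r>0$. Now \eqref{eq:nc} gives $\mu<b$ and $H>0$, and Lemma~\ref{lm:inv}(ii) gives $p<1$ on $[0,r]$.
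\end{proof}

\subsection{Low dimensions}
For $N\le4$, we show that $p$ cannot return to zero once $\fn$ decays faster than $\xi^{1-b}$.

\begin{lemma}\label{lm:low}
We have $N\ge5$.
\end{lemma}
\begin{proof}
Suppose that $N\le4$. Since $1\le\mu<b$, the numbers $k=b-1$ and $d=\mu-k$ satisfy $k\in\{\frac12,1\}$ and $1-k\le d<1$. Let
\[
  \Lambda=\frac{\xi\fn'}{\fn}=\xi(1-H-p)\qquad\text{and}\qquad D=(\xi p)'=a-V+(\xi-k)p+\lambda\xi p^2.
\]
By \eqref{eq:H},
\begin{align}\label{eq:Lambda}
  \Lambda'=d-D+H(\Lambda+k).
\end{align}
As long as $\Lambda\ge-k$, the function $\xi^k\fn$ is nondecreasing, and so \eqref{eq:nc} gives $H\le b-\mu=1-d$. Since $H(r)>1$, there is a first point $\xi_0\in(0,r)$ with $\Lambda=-k$. At this point $D\ge d$ by \eqref{eq:Lambda}, and $\xi_0(p-d)\ge k$. As $p-d<1-d\le k$, we infer that $\xi_0>1$ and $\xi_0p(\xi_0)>d$.

Wherever $\Lambda\le-k$ in $[0,r]$, we have $-\xi V'=V(\theta\xi p-\Lambda)\ge kV$. Differentiating $D$ and expressing $V$ through $D$, we obtain at such points
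\begin{align*}
  \xi D'&=-\xi V'+\xi D-k(D-p)+\lambda\xi p(2D-p)\\
  &\ge ka+(\xi-2k)D+k\xi p+k(1-k)p+\lambda\xi p\big(2D-(1-k)p\big).
\end{align*}
If moreover $D=d$, $\xi>1$ and $\xi p>d$, then the right-hand side is positive. Indeed, $(\xi-2k)d+k\xi p\ge(1-k)d\ge0$ and $2d\ge(1-k)p$.

Hence $D>d$ immediately to the right of $\xi_0$. As long as $D>d$, we have $\Lambda<-k$ by \eqref{eq:Lambda}, and $\xi p$ increases. So $D$ cannot return to $d$. Thus $\xi p$ increases on $[\xi_0,r]$, contradicting $p(r)=0$.
\end{proof}

\subsection{Small sensitivity}
For large $\theta$ we compare $\fn$ with the corresponding profile of the heat equation.

\begin{lemma}\label{lm:smallchi}
We have $\theta<4\sqrt N$.
\end{lemma}
\begin{proof}
Suppose that $\theta\ge4\sqrt N$. By Lemma~\ref{lm:low}, $\theta\ge8$. Let $Y$ be the smooth solution of
\[
  \xi Y'=\mu+(\xi-b)Y-\xi Y^2,\qquad Y(0)=\frac\mu b.
\]
Since $0<\mu<b$, it is global and $0<Y<1$. The identity $(\xi^{b+1}Y')'=\xi^bY(1-Y)+(1-2Y)\xi^{b+1}Y'$ shows that $Y'>0$. By \eqref{eq:py} and comparison, $y\le Y$ on $[0,r]$.

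We first claim that $\theta p<Y$ on $[0,r]$. This holds at $\xi=0$, where $\theta p<\theta a/b$. Let $S=a-V+\lambda\xi p^2$ and $S_0=\mu-\xi Y^2$, and note that $S_0'<0$. The function $W=\xi(p'Y-pY')=SY-S_0p$ satisfies
\[
  \xi W'=(\xi-b)W+\xi(S'Y-S_0'p).
\]
At a first point with $\theta p=Y$ we would have $W\ge0$. Wherever $\theta p\ge Y$ and $W\ge0$, we have $p'>0$ and $V'=V(y-(1+\theta)p)<0$. Hence $S'>0$ and $\xi W'>(\xi-b)W$ there. Both inequalities therefore persist, and $p$ increases up to $r$. This is impossible, and the claim follows.

Next, $Y>\frac12$ for $\xi\ge\theta^2/2$. Otherwise $Y\le\frac12$ on $[\theta^2/4,\theta^2/2]$, where $b/\xi\le\frac12$. Then $Y'\ge1/\xi$ on that interval, and so $Y(\theta^2/2)\ge\ln2>\frac12$.

Finally, at any point of $(0,r]$ with $y=Y/2$, the claim and \eqref{eq:py} give
\[
  \xi\Big(y-\frac Y2\Big)'=\frac\mu2+\frac{\xi Y^2}4-\xi Hp\ge\frac12+\xi Y\Big(\frac Y4-\frac1\theta\Big).
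\]
The right-hand side is at least $\frac12-\xi/\theta^2$, so it is positive for $\xi<\theta^2/2$. It is also positive for $\xi\ge\theta^2/2$, because there $Y>\frac12\ge4/\theta$. Since $y(0)=Y(0)$, we conclude that $y>Y/2>0$ on $[0,r]$. This contradicts $H(r)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonex}]
As $\theta=(m-1)/\chi$, the theorem follows from Lemmata~\ref{lm:low} and~\ref{lm:smallchi}.
\end{proof}

\section{Blow-up in bounded domains}\label{sec:pde}
We fix a profile as constructed in the proof of Theorem~\ref{th:profile}, so that \eqref{eq:asym} holds, and we assume $x_0=0$. After a change of variables in Subsection~\ref{sec:spaces}, we solve two linear problems in Subsection~\ref{sec:linear} and combine them in Subsection~\ref{sec:glue}. No spectral information on the profile is needed.

\subsection{Reformulation and function spaces}\label{sec:spaces}
Let $\delta=m-1$. In terms of $\bu=(v,w)=(nc^\delta,-\ln c)$, problem \eqref{prob} becomes $\cL\bu=F(\bu)$ with homogeneous Neumann conditions, where
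\begin{align*}
  \cL\bu&=(v_t-\Delta v,\ w_t-\Delta w-v),\\
  F(\bu)&=\big(\chi v\Delta w+(\chi+2\delta)\nabla v\cdot\nabla w+\delta(\chi+m)v|\nabla w|^2-\delta v^2,\ -|\nabla w|^2\big).
\end{align*}
This system is invariant under adding a constant to $w$. Let $T\le1$ and $\ell=\ell(t)=\sqrt{T-t}$, and let $\hat\bu=(\hat v,\hat w)$ be the transform of \eqref{ansatz}. By \eqref{eq:asym},
\begin{align}\label{eq:hat}
  0<\hat v\le\frac C{(\ell+|x|)^2},\quad|\nabla\hat v|\le\frac C{(\ell+|x|)^3},\quad|\nabla\hat w|\le\frac C{\ell+|x|},\quad|D^2\hat w|\le\frac C{(\ell+|x|)^2},
\end{align}
and $\hat w+2\alpha\ln(\ell+|x|)$ is bounded, uniformly in $T$.

For $D\in\{\Omega,\R^N\}$, let $\|\cdot\|_k$ denote the norm of $W^{k,2N}(D)$, and set
\begin{align*}
  |\phi|_{X,t}&=\ell^{3/2}\|\phi_1\|_0+\ell^{5/2}\|\phi_1\|_1+\ell^{1/2}\|\phi_2\|_1+\ell^{3/2}\|\phi_2\|_2,\\
  |g|_{Y,t}&=\ell^{7/2}\|g_1\|_0+\ell^{5/2}\|g_2\|_1.
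\end{align*}
Given $\omega\in(0,\frac12)$, let $X(D)$ be the space of continuous maps $\phi:[0,T)\to W^{1,2N}\times W^{2,2N}$ for which the norm $\sup_t\ell^{-\omega}|\phi(t)|_{X,t}$ is finite. Define $Y(D)$ in the same way, with values in $L^{2N}\times W^{1,2N}$. The Gagliardo--Nirenberg inequality $\|h\|_{L^\infty}\le C\|h\|_0^{1/2}\|h\|_1^{1/2}$ yields
\begin{align}\label{eq:GN}
  \ell^2\|\phi_1\|_{L^\infty}+\ell\|\nabla\phi_2\|_{L^\infty}\le C|\phi|_{X,t}.
\end{align}

Suppose that $\bu=(v,w)$ satisfies
\begin{align}\label{eq:size}
  \ell^2|v|+\ell^3|\nabla v|+\ell|\nabla w|+\ell^2|D^2w|\le C.
\end{align}
Write $Q(\phi)=F(\bu+\phi)-F(\bu)-F'(\bu)\phi$. Estimating each monomial of $F$ by H\"older's inequality and \eqref{eq:GN}, we obtain
\begin{align}\label{eq:nonlin}
  |F'(\bu)\phi|_{Y,t}\le C|\phi|_{X,t},\qquad
  |Q(\phi)-Q(\tilde\phi)|_{Y,t}\le C\big(|\phi|_{X,t}+|\tilde\phi|_{X,t}\big)|\phi-\tilde\phi|_{X,t},
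\end{align}
the latter for $|\phi|_{X,t},|\tilde\phi|_{X,t}\le1$. In what follows, linear equations are understood in the mild sense, and constants are independent of $T$.

\subsection{The inner and the outer linear problem}\label{sec:linear}
The linearization at $\hat\bu$ can be inverted at the price of adjusting finitely many modes of the initial data.

\begin{lemma}\label{lm:inner}
There are $\omega\in(0,\frac12)$ and a finite-dimensional space $Z\subset C_c^\infty(\R^N)^2$ with the following property. For each $T\le1$ there is a linear map $\mathcal S:Y(\R^N)\to X(\R^N)$ of norm at most $C$ such that $\varphi=\mathcal Sg$ solves $\cL\varphi-F'(\hat\bu)\varphi=g$, and
\begin{align}\label{eq:init}
  \varphi(x,0)=(T^{-1}z_1,z_2)\big(x/\sqrt T\big)\qquad\text{for some }z\in Z\text{ with }\|z\|\le CT^{\omega/2}\|g\|_{Y(\R^N)}.
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: Similarity variables.} Let $s=\ln\frac T{T-t}$ and $\Phi(y,s)=(\ell^2\varphi_1,\ell\nabla\varphi_2)(\ell y,t)$. Denote by $\mathcal G^k$ the closure of $\nabla C_c^\infty(\R^N)$ in $W^{k,2N}$, and put
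\[
  \mathcal X=W^{1,2N}\times\mathcal G^1,\qquad\mathcal Y=L^{2N}\times\mathcal G^0.
\]
The equation $\cL\varphi=0$ corresponds to the strongly continuous semigroup
\[
  S_0(s)\Phi=\Big(e^{-s}e^{\tau\Delta}\Phi_1,\ e^{-s/2}e^{\tau\Delta}(\Phi_2+\tau\nabla\Phi_1)\Big)(e^{-s/2}\,\cdot\,),\qquad\tau=1-e^{-s}.
\]
The dilation multiplies the $L^{2N}$ norm by $e^{s/4}$. Hence
\[
  \|S_0(s)\|_{\mathcal X\to\mathcal X}\le Ce^{-s/4},\qquad\|S_0(s)\|_{\mathcal Y\to\mathcal X}\le C(1+s^{-1/2})e^{-s/4}.
\]
The term $F'(\hat\bu)$ becomes a time-independent first-order operator $\mathcal K:\mathcal X\to\mathcal Y$. By \eqref{eq:hat}, its coefficients are bounded and vanish at infinity. For $s>0$, the operator $S_0(s)$ maps $\mathcal X$ boundedly into $W^{2,2N}$, so $\mathcal KS_0(s):\mathcal X\to\mathcal Y$ is compact by Rellich's theorem.

\emph{Step 2: A dichotomy.} Duhamel's formula defines the perturbed semigroup $S$ on $\mathcal X$. It satisfies $\|S(s)\|_{\mathcal Y\to\mathcal X}\le Cs^{-1/2}$ for $s\le1$, and
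\[
  S(1)-S_0(1)=\int_0^1S(1-s)\,\mathcal KS_0(s)\,ds.
\]
The integrand is compact and strongly continuous on $(0,1)$, and its norm is integrable. Such an integral is compact; see \cite[Appendix~C]{EN}. Therefore the spectrum of $S(1)$ outside the closed disc of radius $e^{-1/4}$ consists of isolated eigenvalues of finite multiplicity.

Choose $\omega\in(0,\frac12)$ such that the circle of radius $e^{-\omega/2}$ misses the spectrum. Let $\Pi$ be the Riesz projection onto the part of the spectrum outside this circle. It has finite rank, $S$ extends to a group on its range, and $\Pi=S(-1)\Pi S(1)$ extends to $\mathcal Y$. For some $\sigma>0$ and all $s>0$,
\[
  \|S(s)(I-\Pi)\|_{\mathcal Y\to\mathcal X}\le C(1+s^{-1/2})e^{-(\omega/2+\sigma)s},\qquad
  \|S(-s)\Pi\|_{\mathcal Y\to\mathcal X}\le Ce^{(\omega/2-\sigma)s}.
\]
By density there is a finite-dimensional space $Z\subset C_c^\infty(\R^N)^2$ such that $\tilde Z=\{(z_1,\nabla z_2):z\in Z\}$ is a complement of $\ker\Pi$ in $\mathcal X$.

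\emph{Step 3: The solution.} Let $\|g\|_{Y(\R^N)}\le1$. The rescaled source $\Gamma(y,s)=(\ell^4g_1,\ell^3\nabla g_2)(\ell y,t)$ satisfies $\|\Gamma(s)\|_{\mathcal Y}\le C\ell^\omega=CT^{\omega/2}e^{-\omega s/2}$. Set
\[
  \Phi(s)=S(s)\Phi^0+\int_0^sS(s-s')(I-\Pi)\Gamma(s')\,ds'-\int_s^\infty S(s-s')\Pi\Gamma(s')\,ds',
\]
where $\Phi^0$ is the unique element of $\ker\Pi$ for which $\Phi(0)\in\tilde Z$. Then $\Phi$ solves the rescaled equation, depends linearly on $g$, and satisfies $\|\Phi(s)\|_{\mathcal X}\le C\ell^\omega$.

Undoing the scaling gives $\varphi_1$ and a vector field $\psi$. Let $\varphi_2$ solve
\[
  \partial_t\varphi_2-\Delta\varphi_2=\varphi_1-2\nabla\hat w\cdot\psi+g_2
\]
with the initial value from \eqref{eq:init}. By uniqueness for the heat equation, $\nabla\varphi_2=\psi$. The right-hand side is bounded in $L^{2N}$ by $C\ell^{\omega-5/2}$, and so $\|\varphi_2\|_0\le C\ell^{\omega-1/2}$. All other terms of $|\varphi|_{X,t}$ are controlled by $\|\Phi(s)\|_{\mathcal X}$.
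\end{proof}

From now on $\omega$ is fixed as in Lemma~\ref{lm:inner}. The outer problem involves only the heat equation.

\begin{lemma}\label{lm:outer}
For $g\in Y(\Omega)$, the solution $\psi=\mathcal S_\Omega g$ of $\cL\psi=g$ with homogeneous Neumann conditions and $\psi(\cdot,0)=0$ satisfies $\|\psi\|_{X(\Omega)}\le C\|g\|_{Y(\Omega)}$.
\end{lemma}
\begin{proof}
For $t\le1$ and $k,j\in\{0,1\}$, the Neumann heat semigroup obeys $\|e^{t\Delta}h\|_{k+j}\le Ct^{-j/2}\|h\|_k$. Moreover,
\[
  \int_0^t(t-t')^{-j/2}\ell(t')^{-\beta}\,dt'\le C\ell(t)^{2-j-\beta}\qquad\text{for }\beta>2.
\]
Apply this to the first equation with $k=0$ and $\beta=\frac72-\omega$. Then apply it to the second equation, whose source is $g_2+\psi_1$, with $k=1$ and $\beta=\frac52-\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:blowup}}\label{sec:glue}
\begin{proof}
\emph{Step 1: An approximate solution.} Let $\bu_*=(v_*,w_*)$ be the transform of $(n_*,c_*)$. Take $\varrho\in(0,1)$ with $\overline{B_\varrho}\subset\Omega$, and $T\le\varrho^2$. Let $\zeta=\zeta_1(\cdot/\varrho)$, where $\zeta_1\in C_c^\infty(B_1;[0,1])$ is fixed and equals $1$ on $B_{1/2}$. After adding a constant to $\hat w$, we may assume that
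\begin{align}\label{eq:norm}
  \hat w\ge1+\max w_*\quad\text{and}\quad\Big|\hat w+2\alpha\ln\frac{\ell+|x|}\varrho\Big|\le C\qquad\text{in }B_\varrho,
\end{align}
with $C$ independent of $\varrho$ and $T$. In Steps~1--3 all other constants may depend on $\varrho$.

The function $\bU=\zeta\hat\bu+(1-\zeta)\bu_*$ satisfies the boundary conditions and \eqref{eq:size}. Its residual $\mathbf r=F(\bU)-\cL\bU$ vanishes in $B_{\varrho/2}$. By \eqref{eq:hat} and \eqref{eq:norm}, it is bounded in $L^\infty(\Omega)\times W^{1,\infty}(\Omega)$. Hence $\|\mathbf r\|_{Y(\Omega)}\le CT$. The function $\bU+\phi$ is a solution if
\begin{align}\label{eq:phi}
  \cL\phi-F'(\bU)\phi=\mathbf r+Q(\phi),
\end{align}
where $Q$ is formed with $\bu=\bU$.

\emph{Step 2: Gluing.} For $g\in Y(\Omega)$, set
\[
  \psi=\mathcal S_\Omega g,\qquad\varphi=\mathcal S\big(\zeta F'(\hat\bu)\psi\big),\qquad\mathcal Tg=\psi+\zeta\varphi.
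\]
By \eqref{eq:nonlin} and Lemmata~\ref{lm:inner} and~\ref{lm:outer}, the map $\mathcal T:Y(\Omega)\to X(\Omega)$ is bounded uniformly in $T$. The function $\mathcal Tg$ satisfies the Neumann conditions and $(\cL-F'(\bU))\mathcal Tg=g+\mathcal Rg$, where
\[
  \mathcal Rg=\big(\zeta^2F'(\hat\bu)-F'(\bU)\big)\psi+\zeta F'(\hat\bu)\varphi-F'(\bU)(\zeta\varphi)-2\nabla\zeta\cdot\nabla\varphi-\varphi\Delta\zeta.
\]
This expression vanishes in $B_{\varrho/2}$. Outside that ball, the derivatives in \eqref{eq:hat} are bounded uniformly in $t$ and $T$. Therefore
\[
  |\mathcal Rg|_{Y,t}\le C\ell^{7/2}\big(\|\psi_1\|_1+\|\varphi_1\|_1\big)+C\ell^{5/2}\big(\|\psi_2\|_2+\|\varphi_2\|_2\big)\le C\ell\big(|\psi|_{X,t}+|\varphi|_{X,t}\big),
\]
and so $\|\mathcal R\|\le CT^{1/2}$. By \eqref{eq:nonlin}, the map $g\mapsto Q(\mathcal Tg)$ has Lipschitz constant at most $CT^{\omega/2}$ on the unit ball of $Y(\Omega)$ if $T$ is small. Thus, for all small $T$,
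\[
  g\mapsto\mathbf r-\mathcal Rg+Q(\mathcal Tg)
\]
is a contraction of this ball into itself. Its fixed point gives a solution $\phi=\mathcal Tg$ of \eqref{eq:phi} with $|\phi|_{X,t}\le C\ell^\omega$.

\emph{Step 3: The solution and its blow-up.} Let $(v,w)=\bU+\phi$. We have $\phi(\cdot,0)=\zeta\varphi(\cdot,0)$, and $\varphi(\cdot,0)$ is given by \eqref{eq:init}. For small $T$ it is therefore smooth and supported in $B_{\varrho/2}$, and at $t=0$
\begin{align}\label{eq:pert}
  |\phi_1|\le\frac{\hat v}2,\qquad|\phi_2|\le1,\qquad|\nabla\phi_2|\le\frac1{\ell+|x|}.
\end{align}
In particular the initial data are smooth, $v(\cdot,0)>0$, and the data coincide with $\bu_*$ near $\partial\Omega$. As $v$ and $\nabla w$ are H\"older continuous in space, parabolic regularity theory, applied first to $w$ and then to $v$, shows that $(v,w)$ is a classical solution for $t<T$. The maximum principle gives $v>0$. Hence $n=ve^{\delta w}$ and $c=e^{-w}$ form a positive classical solution of \eqref{prob}.

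By \eqref{eq:GN}, $|\phi_1|\le C\ell^{\omega-2}$ and $|\nabla\phi_2|\le C\ell^{\omega-1}$. The right-hand side of
\[
  \partial_t\phi_2-\Delta\phi_2=\phi_1-2\nabla U_2\cdot\nabla\phi_2-|\nabla\phi_2|^2+r_2
\]
is thus $O(\ell^{\omega-2})$, which is integrable over $(0,T)$. So $\phi_2$ is bounded. It follows that
\[
  v(0,t)\asymp\|v(\cdot,t)\|_{L^\infty(\Omega)}\asymp\ell^{-2}\qquad\text{and}\qquad e^{w(0,t)}\asymp\|e^{w(\cdot,t)}\|_{L^\infty(\Omega)}\asymp\ell^{-2\alpha}
\]
as $t\nearrow T$. This proves \eqref{eq:rates}.

\emph{Step 4: The initial data.} Outside $B_\varrho$ we have $(n_0,c_0)=(n_*,c_*)$. In $B_\varrho$, the estimates \eqref{eq:hat}, \eqref{eq:norm} and \eqref{eq:pert} give $c_0\le c_*$ and
\[
  n_0\le\frac C{\varrho^2}\Big(\frac\varrho{|x|}\Big)^{2\mu},\qquad|\ln c_0|\le C\Big(1+\ln\frac\varrho{|x|}\Big),\qquad|\nabla\ln c_0|\le\frac C{|x|},
\]
now with $C$ independent of $\varrho$ and $T$. Since $\frac65\cdot2\mu\le\frac{24}5<N$, we obtain
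\[
  \|n_0-n_*\|_{L^{6/5}(\Omega)}^{6/5}\le C\varrho^{N-12/5},\qquad\|\ln c_0-\ln c_*\|_{W^{1,2}(\Omega)}^2\le C\varrho^{N-2}.
\]
Choosing first $\varrho$ and then $T<\varepsilon$ sufficiently small yields \eqref{eq:dense}.
\end{proof}

\end{document}
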